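\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{{\mathbb S^2}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\dd}{\,\mathrm d}
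\newcommand{\ep}{\varepsilon}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}}

\begin{document}

\title[Sharp mixing rates on the sphere]{Sharp exponential mixing rates on the unit sphere\\ with Rossby-Haurwitz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alternate two zonal Rossby-Haurwitz flows of degree two, whose axes form an angle $\theta$, with independent amplitudes uniform in $[-N,N]$. Del Zotto and Nualart showed that this velocity field mixes exponentially, at an unspecified rate, for large $N$ and small diffusivity. We prove exponential mixing for every $N>0$, with one random prefactor for all diffusivities, and we find the best rate compatible with a moment bound on the prefactor. It is comparable to $\min\{\theta^2,N^2\theta^3\}$, and as $N\to\infty$ it converges to $-\log\max_{\ell\ge1}|P_\ell(\cos\theta)|$, where $P_\ell$ is the Legendre polynomial. In higher degree, exponential mixing holds if and only if no two stagnation circles are tangent, and the limiting rate is the same.
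\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A passive scalar on the unit sphere, stirred by a divergence-free field $u$ and diffusing with coefficient $\kappa\ge0$, solves
\begin{equation}\label{eq:AD}
\partial_t\rho+u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \rho(0)=\rho_0 .
\end{equation}
We normalize the area of $\Sph$ to one and write $\rho(t)=S^\kappa_t\rho_0$ for $\rho_0$ in the space $\cH$ of mean-free $L^2$ functions. Unlabelled norms are $L^2$ norms or $L^2$ operator norms, and
\[
\|\varphi\|_{H^s}=\|(-\Delta)^{s/2}\varphi\|,\qquad \|W\|_{(s)}=\|W\|_{H^s\to H^{-s}} .
\]
The field mixes exponentially at rate $\lambda$ if $\|S^\kappa_t\|_{(s)}\le Ce^{-\lambda t}$. When this holds uniformly in $\kappa$, it implies enhanced dissipation: the $L^2$ norm is halved in a time of order $|\log\kappa|$ rather than $\kappa^{-1}$.

Del Zotto and Nualart \cite{DN} introduced a spherical version of Pierrehumbert's alternating shear flow and proved that it has these properties when its amplitude is large. Here we find how the mixing rate of their model depends on its two parameters, over their whole range.

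\subsection{Lagrangian dynamics and the vector field}
Fix a degree $d\ge2$ and let $\Omega=P_d'/P_d'(1)$. The zonal Rossby-Haurwitz field with axis $\ba\in\Sph$ is
\[
u^\ba(\x)=\Omega(\ba\cdot\x)\,\ba\times\x .
\]
Its flow $f^\ba_t$ rotates $\x$ about $\ba$ by the angle $t\,\Omega(\ba\cdot\x)$. The model of \cite{DN} is the case $d=2$, in which $\Omega(z)=z$. For every $d$, the zeros of $\Omega$ and of $\Omega'$ are simple and lie in $(-1,1)$.

Let $\ba,\bb$ be non-parallel, let $N>0$, and let $\omega_1,\omega_2,\dots$ be independent and uniform in $[-N,N]$. With $\be_j=\bb$ for odd $j$ and $\be_j=\ba$ for even $j$, we set
\[
u(t,\x)=\omega_j\,u^{\be_j}(\x),\qquad t\in[j-1,j).
\]
Since $u^{-\bb}=\pm u^\bb$, we may assume that the angle $\theta$ between the axes lies in $(0,\pi/2]$. For a Brownian motion $\bB$ in $\R^3$, let $\phi^\kappa_t$ be the stochastic flow of
\begin{equation}\label{eq:SDE}
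\mathrm d\x_t=\big(u(t,\x_t)-2\kappa\x_t\big)\dd t+\sqrt{2\kappa}\,(I-\x_t\otimes\x_t)\dd\bB_t .
\end{equation}
Its Fokker--Planck equation is \eqref{eq:AD}, so that $\langle S^\kappa_t\varphi,\psi\rangle=\EE_\bB\int_\Sph\varphi\,(\psi\circ\phi_t^\kappa)\dd\x$ for real $\varphi,\psi$.

\subsection{Main results}
For $s,q>0$, let $\lambda_{s,q}(N,\theta)$ be the supremum of all $\lambda\geq0$ with the following property. There is a random variable $\mathrm C_\omega$, depending only on the amplitudes, such that $\EE\,\mathrm C_\omega^q<\infty$ and, almost surely,
\begin{equation}\label{eq:main}
|\langle S^\kappa_t\varphi,\psi\rangle|\le \mathrm C_\omega\,e^{-\lambda t}\|\varphi\|_{H^s}\|\psi\|_{H^s}
\qquad\text{for all }t\ge0,\ \text{all }\kappa\ge0\text{ and all mean-free }\varphi,\psi\in H^s .
\end{equation}
Define $\lambda^0_{s,q}(N,\theta)\ge\lambda_{s,q}(N,\theta)$ in the same way, requiring \eqref{eq:main} only for $\kappa=0$. Any rate admissible in \cite[Theorem 1.1]{DN} is at most $\lambda^0_{s,q}$. Finally, let
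\[
\Lambda(\theta)=-\log\max_{\ell\ge1}|P_\ell(\cos\theta)| .
\]

\begin{theorem}\label{thm:main}
Let $d=2$ and $s,q>0$. There are $c,C>0$, depending only on $s$ and $q$, such that for all $N>0$ and all $\theta\in(0,\pi/2]$,
\begin{equation}\label{eq:order}
c\min\{\theta^2,N^2\theta^3\}\le\lambda_{s,q}(N,\theta)\le\lambda^0_{s,q}(N,\theta)\le C\min\{\theta^2,N^2\theta^3\}.
\end{equation}
Moreover, for every $\theta$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\lambda_{s,q}(N,\theta)=\lim_{N\to\infty}\lambda^0_{s,q}(N,\theta)=\Lambda(\theta).
\end{equation}
\end{theorem}

In higher degree a geometric obstruction appears. Consider the condition
\begin{itemize}
\item[(T)] No point $\x$ of the great circle through $\ba$ and $\bb$ satisfies $\Omega(\ba\cdot\x)=\Omega(\bb\cdot\x)=0$.
\end{itemize}
It says that no stagnation circle of $u^\ba$ is tangent to one of $u^\bb$. It always holds for $d=2$, and it excludes finitely many angles for each $d\ge3$.

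\begin{theorem}\label{thm:degree}
Let $d\ge2$, $s,q>0$ and $\theta\in(0,\pi/2]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \textup{(T)} holds, then $c\min\{1,N^2\}\le\lambda_{s,q}\le\lambda^0_{s,q}\le C\min\{1,N^2\}$ with $c,C>0$ independent of $N$, and \eqref{eq:limit} holds.
\item If \textup{(T)} fails, then for every $N$ there is $c>0$ such that $\|S^0_t\|_{(s)}\ge c\,t^{-3(1+s)}$ for all large $t$ and every sequence of amplitudes in $[-N,N]$.
\end{enumerate}
\end{theorem}

The prefactor in \eqref{eq:main} does not depend on $\kappa$. A single typical velocity field therefore enhances dissipation for all diffusivities at once.

\begin{corollary}\label{cor:ED}
Assume \textup{(T)}, and let $0<s\le1$, $q>0$ and $0<\lambda<\lambda_{s,q}(N,\theta)$. There is $\mathrm C'_\omega\in L^q(\PP)$ such that, almost surely,
\[
\|S_t^\kappa\rho_0\|\le \mathrm C_\omega'\,\kappa^{-s}e^{-\lambda t}\|\rho_0\|\qquad\text{for all }t\ge0,\ \kappa\in(0,1],\ \rho_0\in\cH .
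\]
\end{corollary}

\begin{remark}
Some comments on these statements follow.
\begin{enumerate}[label=(\roman*)]
\item The rate saturates as the stirring becomes stronger, and its limit does not depend on $s$, $q$ or $d$. For orthogonal axes the limit is $\log2$.

\item Orthogonal axes are not the best choice. The function $\Lambda$ has a unique maximum, at $\cos\theta=c_*=(\sqrt6-1)/5$, that is, $\theta\approx73.1^\circ$. The maximum is $-\log r_*\approx0.98$, where $r_*=(2+3\sqrt6)/25$. Indeed, $P_2(c_*)=P_3(c_*)=-r_*$, the values $|P_1(c_*)|$ and $|P_4(c_*)|$ are smaller, and so are those with $\ell\ge5$ by Bernstein's inequality \cite[Theorem 7.3.3]{Sz},
\begin{equation}\label{eq:Bern}
|P_\ell(\cos\theta)|^2\le \frac{2}{\pi\ell\sin\theta}.
\end{equation}
On the other hand $|P_2|>r_*$ on $[0,c_*)$, $|P_3|>r_*$ on $(c_*,2/5]$, and $P_1>r_*$ on $[2/5,1]$.

\item The term $N^2\theta^3$ reflects a bottleneck. For nearly parallel axes, both fields almost vanish on a strip of width $\theta$ around the equator, and the two hemispheres communicate only through that strip.

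\item The upper bounds apply to every prefactor with a finite moment of the given order $q>0$, which is the setting of \cite{DN}. We do not determine the best rate for a prefactor that is only almost surely finite. The constant $c$ comes from a compactness argument and is not explicit.

\item Estimate \eqref{eq:main} is averaged over $\bB$, which is what \eqref{eq:AD} requires. Appendix~\ref{app} proves decay of correlations for individual Brownian paths, for every $N>0$ and small $\kappa$.
\end{enumerate}
\end{remark}

\subsection{Context and contributions}
The derivation of almost-sure mixing from the two-point motion goes back to \cite{DKK}; see \cite{BBPS} for uniformity in $\kappa$. For alternating shears on the torus it was carried out with Harris' theorem in \cite{BCZG,C,CIS}. The same route is followed in \cite{DN}, where large $N$ is used to construct drift functions at the common fixed points, and where the prefactor depends on $\kappa$. A second route uses pseudodifferential calculus to separate high from low frequencies \cite{BFPS,DD2}. In particular, DeWitt and Dolgopyat \cite{DD1,DD2}, and later DeWitt, Dolgopyat and Zhang \cite{DDZ}, obtain exponential mixing and $L^2$ spectral gaps from expansion on average. Their criteria offer another approach to qualitative inviscid mixing at fixed $N$ and $\theta$, but they do not identify the rate.

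The dependence on the amplitude has recently been studied on the torus. Quantitative lower bounds for the mixing rate appear in \cite{Son,LS}. For random phases and $\kappa=0$, Blumenthal and Cooperman \cite{BC} prove that the rate grows at least like the logarithm of the amplitude. By \eqref{eq:limit}, the spherical model behaves differently. Blumenthal and Zhang \cite{BZ} find the large-amplitude asymptotics of the Lyapunov exponent and show that neutral fixed points force slow mixing. Theorem~\ref{thm:degree}(ii) adapts the latter observation to a fixed point with unipotent linearization. We know of no earlier matching bounds, or exact limiting rate, for the model of \cite{DN}.

We use neither drift functions nor small sets. The proof has three main ingredients.
\begin{enumerate}[label=(\roman*)]
\item A long zonal flow converges weakly to the average over its streamlines, which suggests the value $\Lambda(\theta)$. Weak convergence does not control rates. We obtain convergence in operator norm, on every tensor power, from the defect measures of G\'erard \cite{G} and Tartar \cite{T}. The point is that invariant measures of the two projective flows are mutually singular, including over the fixed points.
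\item For small $\theta$, the two-point spectral gap is reduced to a weighted Poincar\'e inequality across the equator.
\item A Feynman--Kac formula compares a viscous step with an inviscid one, uniformly in both $N$ and $\kappa$. Such formulas are a known tool for a single shear flow, see \cite{LL}. Analyticity in $\kappa$ then gives a common prefactor.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:moments} reduces almost-sure mixing to bounds on tensor moments. Sections~\ref{sec:proj}, \ref{sec:one} and \ref{sec:two} treat the inviscid projective, one-point and two-point processes, and Section~\ref{sec:stoch} adds diffusion. The lower bounds on the rates are proved in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}.

\section{Tensor moments and almost-sure mixing}\label{sec:moments}

\subsection{The averaged operators}
For an axis $\be$, let $X_\be=u^\be\cdot\nabla$ and $U^\be_t=e^{tX_\be}$, so that $U_t^\be\varphi=\varphi\circ f^\be_t$. The same symbols denote the diagonal action on $L^2((\Sph)^k)\supset\cH^{\otimes k}$ and its skew-adjoint generator. We measure the failure of invariance by
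\[
\cE_N(F)=\sum_{\be\in\{\ba,\bb\}}\big\|\min\{1,N|X_\be|\}F\big\|^2 .
\]
The spectral theorem gives
\begin{gather}
\|U^\be_tF-F\|^2\le4\max\{1,t^2/N^2\}\,\cE_N(F),\qquad
\cE_N(F)\le C\max_{\be}\sup_{|t|\le N}\|U^\be_tF-F\|^2,\label{eq:E1}\\
\cE_N(F)\ge\min\{1,N^2/M^2\}\,\cE_M(F)\qquad (M>0).\label{eq:E2}
\end{gather}
For $\omega$ uniform in $[-N,N]$, the operator
\[
A_\be=\EE\big[(e^{\omega X_\be+\kappa\Delta})^{\otimes k}\big]
\]
is a self-adjoint contraction of $\cH^{\otimes k}$. It depends on $k$, $N$ and $\kappa$. The commutator $[(-\Delta)^{s/2},X_\be]$ has order $s$, so an energy estimate gives, uniformly in $\kappa\ge0$,
\begin{equation}\label{eq:Hs}
\|e^{t(\omega X_\be+\kappa\Delta)}\|_{H^s\to H^s}\le e^{C_sNt},\qquad s\in\R,\quad|\omega|\le N,\quad t\ge0 .
\end{equation}

Let $G_K$ be the orthogonal projection onto spherical harmonics of degree greater than $K$. Put $T_j=e^{-\omega_jX_{\be_j}+\kappa\Delta}$ and
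\[
W^{K}_{j,i}=T_jG_KT_{j-1}G_K\cdots G_KT_{i+1}\quad(i<j),\qquad W^K_{i,i}=I .
\]
On $\cH$ we have $G_0=I$, so $W^0_{j,i}$ is the solution operator from time $i$ to time $j$. By independence,
\begin{equation}\label{eq:prod}
\EE\big[(W^K_{j,i})^{\otimes k}\big]=A_{\be_j}G_K^{\otimes k}A_{\be_{j-1}}\cdots G_K^{\otimes k}A_{\be_{i+1}} .
\end{equation}

\subsection{One prefactor for all diffusivities}

\begin{lemma}\label{lem:moments}
Fix $N,K$ and an even $k\geq2$. Suppose that $\lambda>0$ and that \eqref{eq:prod} has norm at most $Ce^{-k\lambda(j-i)}$ for all $i<j$ and all $\kappa\ge0$. Let $s,q>0$ and $\alpha=\min\{1,s/2,k/q\}$. Then, with $n=j-i$,
\[
\Big\|\sup_{\kappa\ge0}\|W^K_{j,i}\|_{(s)}\Big\|_{L^q(\PP)}\le C'(1+n)^5e^{-\alpha\lambda n}.
\]
\end{lemma}

\begin{proof}
Let $(\psi_l)$ be a real orthonormal basis of $\cH$ with $-\Delta\psi_l=\nu_l\psi_l$; then $\sum_l\nu_l^{-2}=1$. A real random operator $W$ satisfies
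\[
\|W\|_{(2)}^2\le\sum_{l,l'}\nu_l^{-2}\nu_{l'}^{-2}\langle W\psi_l,\psi_{l'}\rangle^2,\qquad
\EE\langle W\psi_l,\psi_{l'}\rangle^k\le\|\EE[W^{\otimes k}]\| .
\]
By Jensen's inequality,
\begin{equation}\label{eq:HS}
\EE\|W\|_{(2)}^k\le\|\EE[W^{\otimes k}]\| .
\end{equation}

Write $W(\kappa)=W^K_{j,i}$, with $n\ge1$. We reduce the supremum over $\kappa$ to $O(n^4)$ deterministic values. If $\kappa\ge n$, then $\|W(\kappa)\|\le e^{-2n^2}$ by the Poincar\'e inequality. If $\kappa\le e^{-n^2}$, then Duhamel's formula and \eqref{eq:Hs} give $\|W(\kappa)-W(0)\|_{H^2\to L^2}\le C^ne^{-n^2}$.

For $\operatorname{Re}\kappa>0$, each $T_j$ is a contraction by the energy estimate, and it is holomorphic in $\kappa$ \cite[Chapters VII.4 and IX.2]{Ka}. Thus $y\mapsto W(e^y)$ is holomorphic and bounded by one on $|\operatorname{Im}y|<\pi/2$. Cover $[-n^2,\log n]$ by $O(n^2)$ unit intervals, and interpolate this function at $n^2+1$ Chebyshev points in each. The interpolation error is at most $Ce^{-cn^2}$, and the Lebesgue constant is at most $C\log(n+1)$ \cite[Theorems 8.2 and 15.2]{Tr}. Hence there is a deterministic set $\mathcal N$ of $O(n^4)$ diffusivities, containing $0$, such that
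\[
\sup_{\kappa\ge0}\|W(\kappa)\|_{(2)}\le C\log(n+1)\sum_{\kappa\in\mathcal N}\|W(\kappa)\|_{(2)}+Ce^{-cn^2}.
\]
Together with \eqref{eq:HS}, this proves the case $s=2$, $q=k$. In general, interpolation with $\|W\|\le1$ gives $\|W\|_{(s)}\le\|W\|_{(2)}^\alpha$, and $\alpha q\le k$.
\end{proof}

By \eqref{eq:Hs}, $\|S^\kappa_t\|_{(s)}\le C\|S_n^\kappa\|_{(s)}$ for $n\le t\le n+1$. Bounding the $q$-th power of a supremum over $n$ by the sum of the $q$-th powers, we obtain
\begin{equation}\label{eq:criterion}
\Big\|\sup_{\kappa\geq0}\|S^\kappa_n\|_{(s)}\Big\|_{L^q(\PP)}\le C(1+n)^Ce^{-\lambda n}\ \text{ for all }n
\quad\Longrightarrow\quad\lambda_{s,q}\ge\lambda .
\end{equation}

\section{The projective process}\label{sec:proj}

\subsection{Invariant measures}
A diffeomorphism $f$ acts on the unit tangent bundle $UT\Sph$ by $(\x,v)\mapsto(f(\x),Df\,v/|Df\,v|)$. Let $\hat f^\ba_t$ be the resulting lift of $f^\ba_t$. If $R$ is the rotation about $\ba$ by the angle $t\Omega(\ba\cdot\x)$, then
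\begin{equation}\label{eq:Df}
Df_t^\ba(\x)v=R\big(v+t\,\Omega'(\ba\cdot\x)(\ba\cdot v)\,\ba\times\x\big).
\end{equation}
We write $\bc=\ba\times\bb/|\ba\times\bb|$.

\begin{lemma}\label{lem:singular}
Let $\mu_\ba,\mu_\bb$ be finite measures invariant under $\hat f^\ba_t$ and $\hat f^\bb_t$, respectively. Then $\mu_\ba$ is concentrated on $\{\Omega'(\ba\cdot\x)(\ba\cdot v)=0\}$. If \textup{(T)} holds, then $\mu_\ba$ and $\mu_\bb$ are mutually singular.
\end{lemma}

\begin{proof}
On the invariant set $\{\Omega'(\ba\cdot\x)(\ba\cdot v)\ne0\}$ we have $|Df^\ba_tv|\to\infty$, while $\ba\cdot Df_t^\ba v$ is constant. Thus the positive function $|\ba\cdot v|$ tends to zero along every orbit in this set. By invariance and dominated convergence, the set is $\mu_\ba$-null. The same holds for $\bb$.

We cover the rest of $UT\Sph$ by finitely many sets, each null for one of the two measures. By Fubini's theorem, a Borel set is null for an invariant measure if each orbit visits it at only countably many times.

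Let $\mathcal C=\{\Omega'(\ba\cdot\x)=0\}$. This is a finite union of circles about $\ba$, on which $u^\ba\ne0$, and it meets each circle about $\bb$ in a finite set. Hence the part of $UT\Sph$ over $\mathcal C\cap\{u^\bb\ne0\}$ is $\mu_\bb$-null. The part over the finite set $\mathcal C\cap\{u^\bb=0\}$ is $\mu_\ba$-null. The set $\{\Omega'(\bb\cdot\x)=0\}$ is treated symmetrically.

There remains $\{\ba\cdot v=\bb\cdot v=0\}$. Here $v=\pm\bc$, so $\x$ lies on the great circle through $\ba$ and $\bb$. By \eqref{eq:Df}, the flow $\hat f^\ba_t$ turns $v$ about $\ba$ with angular speed $\Omega(\ba\cdot\x)$. Therefore $\{v=\pm\bc,\ \Omega(\ba\cdot\x)\ne0\}$ is $\mu_\ba$-null, and likewise for $\bb$. By (T), nothing else remains.
\end{proof}

\subsection{Defect measures}
Let $\Psi^0$ be the classical pseudodifferential operators of order zero on $\Sph$, and let $\cA$ be their closure in the $L^2$ operator norm. We identify the cosphere bundle with $UT\Sph$ through the area form; this identification commutes with area-preserving flows. We use the following standard facts, see for instance \cite{AS}.
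\begin{itemize}
\item[--] $\cA$ is a separable $C^*$-algebra, and the principal symbol $Q\mapsto\sigma_Q$ is a $*$-homomorphism onto $C(UT\Sph)$. Its kernel is the ideal of all compact operators.
\item[--] Conjugation by a diffeomorphism preserves $\Psi^0$ and $\cA$, and transports symbols by the lifted map. For fixed $Q\in\cA$ the conjugate depends continuously, in norm, on the diffeomorphism in the $C^\infty$ topology.
\item[--] For a smooth vector field $X$ and $Q\in\Psi^0$, the curve $e^{tX}Qe^{-tX}$ is smooth in the Fr\'echet space $\Psi^0$, with derivative $[X,e^{tX}Qe^{-tX}]$.
\end{itemize}

Let $(F_n)$ be bounded in $\cH^{\otimes k}$, and let $\cA$ act on the first variable. Along a subsequence, the \emph{limit functional}
\[
\tau(Q)=\lim_n\langle QF_n,F_n\rangle
\]
exists for all $Q\in\cA$. On compact operators it equals $\tr(\Gamma Q)$, for a trace-class operator $\Gamma\ge0$ with range in $\cH$. Since $Q-G_LQG_L$ has finite rank, we have $\tau(Q)-\tr(\Gamma Q)=\lim_{L\to\infty}\tau(G_LQG_L)$. This is a positive functional that vanishes on compact operators. So there is a finite measure $\mu\ge0$ on $UT\Sph$, the defect measure \cite{G,T}, with
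\begin{equation}\label{eq:defect}
\tau(Q)=\tr(\Gamma Q)+\int\sigma_Q\dd\mu,\qquad \lim_{L\to\infty}\tau(G_LQG_L)=\int\sigma_Q\dd\mu .
\end{equation}

For a divergence-free field $X$, call $\tau$ \emph{$X$-invariant} if $\tau(e^{tX}Qe^{-tX})=\tau(Q)$ for all $t$ and $Q$. In that case $\Gamma$ commutes with $e^{tX}$, and $\mu$ is invariant under the lifted flow. When $Q$ is conjugated by the diagonal action, the action on the other variables cancels. Hence, for axes $\bb_n\to\bb$,
\begin{equation}\label{eq:inv}
\|U^{\bb_n}_tF_n-F_n\|\to0\ \text{ for all }t\quad\Longrightarrow\quad\tau\text{ is $X_\bb$-invariant},
\end{equation}
and similarly for $\ba$. Let $\Pi_\be$ be the orthogonal projection onto zonal functions, that is, functions of $\be\cdot\x$.

\begin{lemma}\label{lem:rigid}
If $\tau$ is $X_\be$-invariant, then $\Gamma=\Pi_\be\Gamma\Pi_\be$. If \textup{(T)} holds and $\tau$ is both $X_\ba$- and $X_\bb$-invariant, then $\tau=0$.
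\end{lemma}

\begin{proof}
The eigenspaces of $\Gamma$ with non-zero eigenvalue are finite-dimensional and $U^\be_t$-invariant. They are therefore spanned by eigenfunctions of $X_\be$. On the $m$-th Fourier mode in longitude, $X_\be$ is multiplication by $im\Omega(\be\cdot\x)$, which has no eigenfunctions if $m\ne0$. This proves the first claim.

For the second, $\mu=0$ by Lemma~\ref{lem:singular}. Also $\Gamma=0$, because a mean-free function that is zonal about two non-parallel axes is invariant under all rotations, and so vanishes.
\end{proof}

\subsection{Almost invariant functions}
Let $\chi^\eta_\be$ be the spectral projection $\mathbf 1_{\{|X_\be|\le\eta\}}$ on $\cH^{\otimes k}$. Its range contains that of $\Pi_\be^{\otimes k}$.

\begin{proposition}\label{prop:angle}
Assume \textup{(T)}, and let $\bb_n\to\bb$ and $\eta_n\to0$. For all $k\ge1$ and $K\ge0$,
\[
\big\|\chi_\ba^{\eta_n}G_K^{\otimes k}\chi_{\bb_n}^{\eta_n}-(\Pi_\ba G_K\Pi_{\bb_n})^{\otimes k}\big\|\to0 .
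\]
\end{proposition}

\begin{proof}
Let $F_n,F_n'$ have norm at most one and lie in the ranges of $\chi_\ba^{\eta_n}$ and $\chi_{\bb_n}^{\eta_n}$, respectively. We must show that $\langle G_K^{\otimes k}F_n,F_n'\rangle$ changes by $o(1)$ when the two vectors are replaced by $\Pi_\ba^{\otimes k}F_n$ and $\Pi_{\bb_n}^{\otimes k}F'_n$.

Insert the zonal projections one variable at a time. They preserve the respective ranges. After permuting variables, it is therefore enough to prove that $\langle G_K^{\otimes k}F_n,F_n'\rangle\to0$ when one of the two sequences is annihilated by its zonal projection in the first variable.

Pass to a subsequence with limit functionals $\tau,\tau'$. By \eqref{eq:inv}, they are invariant under $X_\ba$ and $X_\bb$, respectively. Suppose that $\Pi_{\bb_n}F_n'=0$; the other case is symmetric. For each $L$ we have $(I-G_L)\Pi_{\bb_n}\to(I-G_L)\Pi_\bb$ in norm, so $\tr(\Gamma'(I-G_L)\Pi_\bb)=0$. Lemma~\ref{lem:rigid} now gives $\Gamma'=0$. Consequently, every compact operator in the first variable sends $F_n'$ to zero in norm.

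Let $\ep>0$. By Lemma~\ref{lem:singular}, there is a self-adjoint $Q\in\cA$ with
\[
\int\sigma_Q^2\dd\mu'+\int(1-\sigma_Q)^2\dd\mu<\ep^2 .
\]
In the first variable we may replace $G_K$ by $Q+(I-Q)G_L$, since the difference is compact. This gives
\[
\limsup_n|\langle G_K^{\otimes k}F_n,F'_n\rangle|\le\tau'(Q^2)^{1/2}+\tau\big(G_L(I-Q)^2G_L\big)^{1/2}.
\]
By \eqref{eq:defect}, the right-hand side is at most $2\ep$ for large $L$.
\end{proof}

On harmonics of degree $\ell$, the operator $\Pi_\be$ projects onto the unit vector $\sqrt{2\ell+1}\,P_\ell(\be\cdot\x)$. By the addition formula, the vectors for $\ba$ and $\bb$ have scalar product $P_\ell(\cos\theta)$. Therefore
\begin{equation}\label{eq:rK}
\|\Pi_\ba G_K\Pi_\bb\|=r_K:=\max_{\ell>K}|P_\ell(\cos\theta)| .
\end{equation}
Here $r_0=e^{-\Lambda(\theta)}$, and $r_K\to0$ as $K\to\infty$ by \eqref{eq:Bern}.

\section{The one-point process at small angles}\label{sec:one}

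The two terms in \eqref{eq:order} are equal when $N=\theta^{-1/2}$. At this amplitude, a function of energy $o(\theta^2)$ can neither jump across the equator nor concentrate near it.

\begin{lemma}\label{lem:belt}
Let $d=2$, fix $\ba$, and let $\bb_n$ be axes at angles $\theta_n\to0$ from $\ba$. Put $N_n=\theta_n^{-1/2}$. Suppose that $(\varphi_n)$ is bounded in $L^2(\Sph)$ and that $\cE_{N_n}(\varphi_n)=o(\theta_n^2)$, the energy being taken with the axes $\ba,\bb_n$. Then there is a bounded sequence of constants $c_n$ such that $\varphi_n-c_n\to0$ in $L^2(\{|\ba\cdot\x|\le1/4\})$.
\end{lemma}

\begin{proof}
We drop the index $n$ and write $\cE=\cE_N(\varphi)$. Put $z=\ba\cdot\x$ and $z'=\bb\cdot\x$. In terms of the longitude $\phi$ about $\ba$,
\begin{equation}\label{eq:zz}
z'=z\cos\theta+\sin\theta\sqrt{1-z^2}\cos\phi .
\end{equation}
Let $c$ be the average of $\varphi$ over $\{1/8\le z\le1/4\}$, and fix $\ep\in(0,1/10)$.

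\step{Step 1: outside a thin strip} Constants in this step may depend on $\ep$. Write $\Pi_\ba\varphi=g(z)$, $\Pi_\bb\varphi=h(z')$ and $w(z)=\min\{1,N|z|\}$. On non-zonal modes we have $|X_\ba|\ge|z|$, and similarly for $\bb$. Hence
\begin{equation}\label{eq:weighted}
\int_\Sph\Big(w(z)^2|\varphi-g(z)|^2+w(z')^2|\varphi-h(z')|^2\Big)\dd\x\le\cE .
\end{equation}
The variables $z,\phi$ are independent and uniform. By \eqref{eq:zz}, for small $\theta$ the density of $(z,z')$ is at least $(2\pi\theta)^{-1}$ on $\{|z|\le1/2,\ |z-z'|\le\theta/2\}$.

Let $I_j=[j\ep\theta,(j+1)\ep\theta]$, and let $J$ be the set of integers $j\ne-1,0$ with $I_j\subset[-1/2,1/2]$. Write $j\sim j'$ if $j,j'$ are equal or consecutive in $J$; in particular $-2\sim1$. Put $w_j=\min\{1,|j|\sqrt\theta\}$. If $j\sim j'$, then $w\ge C^{-1}w_j$ on $I_j\cup I_{j'}$. So \eqref{eq:weighted} gives
\[
\sum_{j\sim j'}w_j^2\iint_{I_j\times I_{j'}}|g(z)-h(z')|^2\dd z\dd z'\le C\theta\,\cE .
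\]
Let $g_j,h_j$ be the averages of $g,h$ on $I_j$. Jensen's inequality and $|g_j-g_{j'}|\le|g_j-h_{j'}|+|g_{j'}-h_{j'}|$ yield
\[
\sum_{j\in J}w_j^2\int_{I_j}|g-g_j|^2\dd z\le C\cE,\qquad
\sum_{j\sim j'}w_j^2|g_j-g_{j'}|^2\le C\theta^{-1}\cE .
\]
Since $\sum_{j\in J}w_j^{-2}\le C\theta^{-1}$, the Cauchy--Schwarz inequality gives $\max_j|g_j-g_1|^2\le C\theta^{-2}\cE\to0$. Using also $w_j^2\ge\theta$ and \eqref{eq:weighted}, we find that $\varphi-g_1\to0$ in $L^2(\{\ep\theta\le|z|\le1/4\})$. In particular $g_1-c\to0$, and so
\begin{equation}\label{eq:outside}
\|\varphi-c\|_{L^2(\{\ep\theta\le|z|\le1/4\})}\to0 .
\end{equation}

\step{Step 2: the strip} As $c$ is bounded, \eqref{eq:outside} shows that the $L^2$ norm of $\varphi$ on $\{\ep\theta\le|z|\le2\theta\}$ tends to zero. By symmetry the same holds on $\{\ep\theta\le|z'|\le2\theta\}$. Since $|z-z'|\le\theta$, the rest of the strip $\{|z|\le\ep\theta\}$ is covered by
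\[
D=\{|z'|\le|z|\le\ep\theta\}\qquad\text{and}\qquad D'=\{|z|\le|z'|\le\ep\theta\}.
\]
On $D$, equation \eqref{eq:zz} gives $|\cos\phi|\le C|z|/\theta$, now with an absolute constant. The flow of $u^\ba$ changes $\phi$ at speed $|z|$. During the time $T=1/(\ep\theta)$, an orbit with $0<|z|\le\ep\theta$ turns by at most one radian. It therefore spends a time at most $C/\theta=C\ep T$ in $D$. Hence
\[
\frac1T\int_0^T\|\mathbf 1_DU^\ba_t\varphi\|^2\dd t\le C\ep\|\varphi\|^2 .
\]
By \eqref{eq:E1}, $\|U_t^\ba\varphi-\varphi\|^2\le4\ep^{-2}\theta^{-1}\cE\to0$ for $0\le t\le T$. Thus $\limsup\|\mathbf 1_D\varphi\|^2\le C\ep$, and the flow of $u^\bb$ gives the same bound on $D'$. Combining this with \eqref{eq:outside} and letting $\ep\to0$ proves the lemma.
\end{proof}

\section{The two-point process}\label{sec:two}

We now prove the inviscid spectral gap, with its sharp dependence on the parameters.

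\begin{proposition}\label{prop:gap}
The following bounds hold for all $N>0$ and all $F\in\cH^{\otimes2}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\geq2$, then $\cE_N(F)\ge c\min\{1,N^2\}\|F\|^2$, with $c>0$ uniform on compact sets of angles $\theta\in(0,\pi/2]$ that satisfy \textup{(T)}.
\item If $d=2$, then $\cE_N(F)\ge c\min\{\theta^2,N^2\theta^3\}\|F\|^2$, with an absolute constant $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:E2}, it suffices to prove (i) for $N=1$. If that failed, there would be unit vectors $F_n$ and axes $\bb_n\to\bb$ with $\cE_1(F_n)\to0$, where $\ba,\bb$ satisfy (T). By \eqref{eq:inv}, a limit functional would be invariant under both fields. As $\tau(I)=1$, this contradicts Lemma~\ref{lem:rigid}.

By (i) and \eqref{eq:E2}, it suffices to prove (ii) for small $\theta$ and $N=\theta^{-1/2}$. Suppose, for a contradiction, that there are $\theta_n\to0$ and real unit vectors $F_n$ with $\cE_{N_n}(F_n)=o(\theta_n^2)$, where $N_n=\theta_n^{-1/2}$. Then
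\begin{equation}\label{eq:almost}
\max_{\be\in\{\ba,\bb_n\}}\ \sup_{|t|\le N_n}\|U_t^\be F_n-F_n\|=o(\theta_n).
\end{equation}
Write $\x=(x,y,z)$ and
\[
L_1=y\partial_z-z\partial_y,\qquad L_2=z\partial_x-x\partial_z,\qquad L_3=x\partial_y-y\partial_x .
\]
We may assume that $X:=X_\ba=zL_3$ and $X_{\bb_n}=V_nXV_n^{-1}$, with $V_n=e^{\theta_nL_1}$. Let $\tau,\Gamma,\mu$ be as in \eqref{eq:defect}. The functional $\tau$ is $X$-invariant.

\step{Step 1: a second invariance} Fix $t\in\R$ and $Q\in\Psi^0$, and let $Q_t=e^{tX}Qe^{-tX}-Q$. Apply \eqref{eq:almost} with the axis $\ba$ to $Q$, and with the axis $\bb_n$ to $V_nQV_n^{-1}$. This gives
\[
\langle Q_tF_n,F_n\rangle=o(\theta_n),\qquad\langle V_nQ_tV_n^{-1}F_n,F_n\rangle=o(\theta_n).
\]
In operator norm, $V_nQ_tV_n^{-1}=Q_t+\theta_n[L_1,Q_t]+O(\theta_n^2)$. Subtracting and dividing by $\theta_n$, we get $\tau([L_1,Q_t])=0$. Differentiation at $t=0$ gives $\tau([L_1,[X,Q]])=0$. Also $\tau([X,[L_1,Q]])=0$ by $X$-invariance. By the Jacobi identity, $\tau([Y,Q])=0$ for all $Q\in\Psi^0$, where
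\[
Y=[L_1,X]=yL_3+zL_2,\qquad Yz=-xz .
\]
Integrating along the flow of the divergence-free field $Y$, we conclude that $\tau$ is $Y$-invariant.

\step{Step 2: the defect measure vanishes} The support of $\mu$ is invariant under the lifted flows of $X$ and $Y$. By Lemma~\ref{lem:singular}, it lies in $\{v_3=0\}$. Differentiating the relation $\mathrm dz(v)=0$ along the flow of $Y$ gives $\mathrm d(Yz)(v)=0$ on the support, that is, $zv_1=0$. But the flow of $X$ preserves $z$ and rotates $(v_1,v_2)$ at angular speed $z$. Hence $z=0$ on the support of $\mu$.

Let $\varphi_n(\x)=\|F_n(\x,\cdot)\|$. The triangle inequality in the second variable gives
\[
\|U_t^\be\varphi_n-\varphi_n\|\le\|U^\be_tF_n-F_n\| .
\]
By \eqref{eq:almost} and \eqref{eq:E1}, Lemma~\ref{lem:belt} applies to $\varphi_n$. For $0<\delta<1/4$ we obtain
\[
\mu(\{z=0\})\le\limsup_n\int_{|z|\le\delta}\varphi_n^2\dd\x\le C\delta .
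\]
Thus $\mu=0$ and $\tr\Gamma=1$.

\step{Step 3: identification of the limit} An eigenspace of $\Gamma$ with non-zero eigenvalue is finite-dimensional, consists of mean-free zonal functions, and is invariant under $e^{tY}$. If $h(z)$ belongs to it, then $Yh$ is zonal. Away from the poles, $Yh=-xz\,h'(z)$ as a distribution, and this contains only the longitudinal modes $\pm1$. So $zh'=0$, and $h$ is a multiple of $h_0=\operatorname{sign}z$.

Therefore $\Gamma$ is the projection onto $h_0$, and $\|F_n-(\Gamma\otimes I)F_n\|\to0$. The same argument applies to the second variable. After passing to a subsequence and changing signs, $F_n\to h_0\otimes h_0$ in $L^2$.

\step{Step 4: return to the one-point process} View $F_n$ as the kernel of an operator, and let $M_n=F_nF_n^*$. Then $M_n\to\Gamma$ in norm. For large $n$, the top eigenvalue $m_n$ of $M_n$ is simple and at distance at least $1/2$ from the rest of the spectrum. It has a real unit eigenfunction $h_n\to h_0$. For $U=U_t^\be$ we have
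\[
(M_n-m_n)Uh_n=(M_n-UM_nU^{-1})Uh_n,\qquad\|M_n-UM_nU^{-1}\|\le2\|U^\be_tF_n-F_n\| .
\]
By \eqref{eq:almost}, the distance from $U^\be_th_n$ to $\{h_n,-h_n\}$ is $o(\theta_n)$, uniformly for $|t|\le N_n$. By continuity in $t$, the nearer point is always $h_n$. So $\cE_{N_n}(h_n)=o(\theta_n^2)$ by \eqref{eq:E1}. Lemma~\ref{lem:belt} then forces $h_0=\operatorname{sign}z$ to be constant on $\{|z|\le1/4\}$, which is the desired contradiction.
\end{proof}

\section{\texorpdfstring{The stochastic $k$-point process}{The stochastic k-point process}}\label{sec:stoch}

The next result controls the viscous operator $A_\be$ by the inviscid generator $X_\be$.

\begin{proposition}\label{prop:visc}
Fix $d\geq2$ and $k\ge1$. There is $c>0$ such that, on $\cH^{\otimes k}$,
\begin{equation}\label{eq:visc1}
I-A_\be^2\ge c\min\{1,N^2|X_\be|^2\}\qquad\text{for all }N>0,\ \kappa\ge0 .
\end{equation}
Moreover,
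\begin{equation}\label{eq:visc2}
\lim_{R\to\infty}\ \sup_{N>0,\ \kappa\ge0}\big\|A_\be\,\mathbf 1_{\{N|X_\be|>R\}}\big\|=0 .
\end{equation}
\end{proposition}

We first prove an anti-concentration estimate. Let $g(\x)=\Omega(\be\cdot\x)$, and let $\beta_t$ solve \eqref{eq:SDE} with $u=0$ and $\beta_0=\x$. For $\kappa>0$ put
\[
\varsigma=\sqrt\kappa\,|\nabla g(\x)|+\kappa,\qquad\Xi=\frac1\varsigma\Big(\int_0^1g(\beta_t)\dd t-g(\x)\Big).
\]

\begin{lemma}\label{lem:anti}
Let $\kappa_1>0$. As $\delta\to0$, the probabilities $\PP(|\Xi|\ge1/\delta)$ and $\PP(|\Xi-y|\le\delta)$ tend to zero, uniformly in $\x\in\Sph$, $\kappa\in(0,\kappa_1]$ and $y\in\R$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence $(\x_n,\kappa_n)\to(\x,\kappa)$ has a subsequence along which $\Xi$ converges in law to a variable without atoms.

Suppose that $\kappa>0$. Then the limit is the variable $\Xi$ for $(\x,\kappa)$. Let $J_{t,r}$ be the derivative of the stochastic flow from time $r$ to time $t$. The Malliavin derivative of $\int_0^1g(\beta_t)\dd t$ at time $r$ is
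\[
\sqrt{2\kappa}\int_r^1\mathrm dg(\beta_t)\,J_{t,r}\,(I-\beta_r\otimes\beta_r)\dd t .
\]
As $r\uparrow1$, its norm divided by $1-r$ tends to $\sqrt{2\kappa}\,|\nabla g(\beta_1)|$, which is positive almost surely. By the Bouleau--Hirsch criterion \cite[Theorem 2.1.3]{Nu}, the law has a density.

Suppose that $\kappa=0$. By \eqref{eq:SDE}, the projection of $\beta_t$ onto $T_{\x_n}\Sph$ equals $\sqrt{2\kappa_n}\,w_t+O(\kappa_n)$ in probability, uniformly for $t\le1$, where $w$ is a planar Brownian motion. Pass to a subsequence along which $\sqrt{\kappa_n}\,\nabla g(\x_n)/\varsigma_n\to p$. By Taylor's formula, $\Xi$ converges in law to
\[
\sqrt2\int_0^1p\cdot w_t\dd t+(1-|p|)\int_0^1\nabla^2g(\x)(w_t,w_t)\dd t .
\]
If $p=0$, then $\nabla g(\x)=0$. In that case $\nabla^2g(\x)\ne0$, because $\Omega'(\pm1)\ne0$ and the zeros of $\Omega'$ are simple. So the limit is always a non-constant element of a finite sum of Wiener chaoses. Such a variable has a density \cite{Sh}.
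\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:visc}]
Decompose $L^2((\Sph)^k)$ into Fourier modes $m\in\mathbb Z^k$ in the longitudes about $\be$. Both $A_\be$ and $X_\be$ preserve these modes. On the mode $m$, the operator $X_\be$ is multiplication by $i\xi$, where $\xi=\sum_lm_lg(\x_l)$.

The diffusion with generator $\omega X_\be+\kappa\Delta$ is obtained by rotating $\beta_t$ about $\be$ through the angle $\omega\int_0^tg(\beta_r)\dd r$. This follows from It\^o's formula, since $\Delta$ and $g$ are invariant under these rotations. Take independent copies $\beta=(\beta^1,\dots,\beta^k)$ started at $\x=(\x_1,\dots,\x_k)$. For $F$ in the mode $m$, averaging over $\omega$ gives
\[
A_\be F(\x)=\EE_\x\big[\sinc(NZ)F(\beta_1)\big],\qquad
Z=\sum_lm_l\int_0^1g(\beta_t^l)\dd t=\xi+\sum_lm_l\varsigma_l\Xi_l,
\]
where $\sinc y=y^{-1}\sin y$. The motion $\beta$ is reversible, and $Z$ is unchanged by time reversal. Jensen's inequality therefore gives
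\begin{equation}\label{eq:FK}
\|A_\be F\|^2\le\int\EE_\x\big[\sinc^2(NZ)\big]\,|F(\x)|^2\dd\x .
\end{equation}

We claim that, whenever $\xi\ne0$ and $\kappa\le\kappa_1$,
\begin{equation}\label{eq:smallball}
\PP_\x\big(|Z|\le\delta^2|\xi|\big)\le\ep(\delta),\qquad\text{with }\ep(\delta)\to0\text{ as }\delta\to0,
\end{equation}
where the function $\ep$ depends only on $d,k,\kappa_1$. For $\kappa=0$ we have $Z=\xi$. Otherwise, let $M=\max_l|m_l|\varsigma_l$ and $\delta\le1/2$. If $M\le\delta|\xi|$, the event in \eqref{eq:smallball} forces $\sum_l|\Xi_l|\ge1/(2\delta)$. If $M>\delta|\xi|$, it forces $|Z|\le\delta M$, and we condition on all the $\Xi_l$ except one whose index attains $M$. In both cases Lemma~\ref{lem:anti} proves the claim.

For $\kappa>\kappa_1$, the Poincar\'e inequality gives $\|A_\be\|\le e^{-2\kappa_1}$ on $\cH^{\otimes k}$. To prove \eqref{eq:visc1}, take $\kappa_1=1$ and $\delta$ with $\ep(\delta)\le1/2$, and insert $1-\sinc^2y\ge c\min\{1,y^2\}$ into \eqref{eq:FK}. The square of the norm in \eqref{eq:visc2} is at most
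\[
\max\big\{e^{-4\kappa_1},\ \ep(\delta)+(\delta^2R)^{-2}\big\}.
\]
Let $R\to\infty$, then $\delta\to0$, and then $\kappa_1\to\infty$.
\end{proof}

\section{\texorpdfstring{Uniform-in-$\kappa$}{Uniform-in-kappa} mixing rates and enhanced dissipation}\label{sec:lower}

From now on, $\gamma$ denotes $\min\{\theta^2,N^2\theta^3\}$ in the setting of Theorem~\ref{thm:main}, and $\min\{1,N^2\}$ in the setting of Theorem~\ref{thm:degree}(i). In the second setting, constants may depend on $d$ and $\theta$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:degree}(i)]
We treat the order of the rate first, and then its limit.

\step{Step 1: all amplitudes} Take $k=2$. Proposition~\ref{prop:gap} and \eqref{eq:visc1} give $A_\ba^2+A_\bb^2\le(2-c\gamma)I$ for all $\kappa\geq0$. For unit vectors $F,F'$,
\[
4\operatorname{Re}\langle A_\ba F,A_\bb F'\rangle\le\|A_\ba F+A_\bb F'\|^2\le2\|A_\ba^2+A_\bb^2\|,
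\]
which is the operator arithmetic-geometric mean inequality \cite{BK}. So $\|A_\ba A_\bb\|=\|A_\bb A_\ba\|\le1-c\gamma/2$. Lemma~\ref{lem:moments} with $K=0$ and \eqref{eq:criterion} now give
\[
\lambda_{s,q}\ge c'\min\{1,s/2,2/q\}\,\gamma .
\]

\step{Step 2: tensor moments at large amplitude} Fix $k$ and $K$, and put $\chi_\be=\chi_\be^\eta$ with $\eta=N^{-1/2}$. By \eqref{eq:visc2} and self-adjointness, $\sup_\kappa\|A_\be-\chi_\be A_\be\chi_\be\|\to0$ as $N\to\infty$. Insert this into \eqref{eq:prod} and use Proposition~\ref{prop:angle} and \eqref{eq:rK}. For each fixed $m\geq2$, we get
\[
\limsup_{N\to\infty}\ \sup_{\kappa,\,i}\big\|\EE\big[(W^K_{i+m,i})^{\otimes k}\big]\big\|\le r_K^{k(m-1)} .
\]
Given $r\in(r_K,1)$, choose $m$ with $r_K^{m-1}<r^m$ and cut \eqref{eq:prod} into blocks of length $m$. For all large $N$, the hypothesis of Lemma~\ref{lem:moments} then holds with $e^{-\lambda}=r$.

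\step{Step 3: removing the loss in $s$} Let $0<\lambda<\Lambda(\theta)$. Choose an even $k\ge q$, and choose $K$ with $r_K^{\min\{1,s/2\}}<e^{-\lambda}$. For large $N$, Step 2 and Lemma~\ref{lem:moments} bound the $L^k(\PP)$ norms of
\[
\sup_\kappa\|W^K_{j,i}\|_{(s)}\qquad\text{and}\qquad\sup_\kappa\|W^0_{j,i}\|_{(2)}
\]
by $C(1+j-i)^5e^{-\lambda(j-i)}$.

In $S_n^\kappa=T_n\cdots T_1$, insert $I=G_K+(I-G_K)$ at each of the times $0,\dots,n$ and expand. Apart from the term $G_KW^K_{n,0}G_K$, group the terms by the first time $i$ and the last time $j$ at which $I-G_K$ is chosen. The choices between these two times sum back to $W^0_{j,i}$. The projection $G_K$ contracts every Sobolev norm, and $I-G_K$ is bounded between any two Sobolev spaces. Therefore
\[
\|S^\kappa_n\|_{(s)}\le\|W^K_{n,0}\|_{(s)}+C\sum_{0\le i\le j\le n}\|W^K_{n,j}\|_{(s)}\,\|W^0_{j,i}\|_{(2)}\,\|W^K_{i,0}\|_{(s)} .
\]
The three factors in each term depend on disjoint sets of amplitudes. So $\sup_\kappa\|S_n^\kappa\|_{(s)}$ has $L^k(\PP)$ norm at most $C(1+n)^{17}e^{-\lambda n}$. By \eqref{eq:criterion}, $\liminf_{N\to\infty}\lambda_{s,q}\ge\Lambda(\theta)$.
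\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ED}]
By the energy equality, each interval $[t,t+1]$ contains a time at which $2\kappa\|\nabla\rho\|^2\le\|\rho(t)\|^2$. By \eqref{eq:Hs}, the solution operator over that interval maps $L^2$ to $H^1$ with norm at most $C\kappa^{-1/2}$. The same is true of its adjoint. By interpolation and duality, it maps $L^2$ to $H^s$, and $H^{-s}$ to $L^2$, with norm at most $C\kappa^{-s/2}$.

For $t\ge3$, use these bounds on $[1,2]$ and $[t-1,t]$. On $[2,t-1]$, use \eqref{eq:main} for the shifted sequence $(\omega_{j+2})_{j\geq1}$. For $t<3$, the bound $\|S^\kappa_t\|\le1$ suffices.
\end{proof}

\section{Optimality of the rates}\label{sec:upper}

In this section $\kappa=0$ and $k=1$, so that $A_\be=\sinc(N|X_\be|)$ and $-\frac14\le A_\be\le1$. Let $\bar\lambda(N,\theta)$ be the supremum of all $\lambda$ such that $\EE\langle S^0_n\varphi,\psi\rangle=O(e^{-\lambda n})$ for all smooth mean-free $\varphi,\psi$. Correlations are bounded by $\|\varphi\|\|\psi\|$, so
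\begin{equation}\label{eq:mean}
\min\{1,q\}\,\lambda^0_{s,q}\le\bar\lambda .
\end{equation}

\subsection{Slowly varying functions}
The product $A_\ba A_\bb$ is not self-adjoint, and its factors are not positive. A monotone quantity replaces the variational principle.

\begin{lemma}\label{lem:test}
There are absolute constants $C,\delta_0>0$ with the following property. If a smooth real $\varphi\in\cH$ satisfies $\|\varphi\|=1$ and $\langle(2I-A_\ba-A_\bb)\varphi,\varphi\rangle\le\delta$, where $0<\delta\le\delta_0$, then $\bar\lambda\le C\delta$.
\end{lemma}

\begin{proof}
Let $\zeta=1-\ep\in[1/2,1)$, and put $x_n=\zeta^{-n}\EE S_n^0\varphi$ and $y_n=x_{n+2}-x_n$. Both sequences solve the recursion $x_{n+1}=\zeta^{-1}A_{\be_{n+1}}x_n$. By self-adjointness, $\langle x_i,x_{j+1}\rangle=\langle x_{i+1},x_j\rangle$ when $i-j$ is even. Hence $c_n=\langle x_n,x_{n+1}\rangle$ satisfies
\[
c_n=\langle\varphi,x_{2n+1}\rangle,\qquad c_{n+2}-2c_{n+1}+c_n=\langle y_n,y_{n+1}\rangle .
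\]
Since $(I-A_\be)(I+4A_\be)\ge0$, we have $3A_\be\ge4A_\be^2-I$. It follows that
\[
3\zeta\langle y_n,y_{n+1}\rangle\ge4\zeta^2\|y_{n+1}\|^2-\|y_n\|^2\ge\|y_{n+1}\|^2-\|y_n\|^2 .
\]
So the quantity $\mathcal Q_n=c_{n+1}-c_n-(3\zeta)^{-1}\|y_n\|^2$ is non-decreasing.

The hypothesis gives $\|(I-A_\be)^{1/2}\varphi\|^2\le\delta$ and $\|(I-A_\be)\varphi\|^2\le2\delta$. Therefore $\|y_0\|^2\le C(\delta+\ep^2)$, $c_0\le\zeta^{-1}$, and
\[
\zeta^3c_1=\|A_\bb\varphi\|^2-\|(I-A_\ba)^{1/2}A_\bb\varphi\|^2\ge1-11\delta .
\]
Thus $\mathcal Q_0\ge\ep-C_1(\delta+\ep^2)$, which is positive for $\ep=2C_1\delta$ and small $\delta$. Then $c_{n+1}-c_n\ge\mathcal Q_0>0$ for all $n$, so $\zeta^{-2n-1}\EE\langle S^0_{2n+1}\varphi,\varphi\rangle\to\infty$. Hence $\bar\lambda\le-\log\zeta\le C\delta$.
\end{proof}

\subsection{Large amplitudes}

\begin{lemma}\label{lem:eig}
If $N_n\to\infty$ and $\theta_n\to\theta$, where $\theta\in(0,\pi/2]$ satisfies \textup{(T)}, then $\limsup_n\bar\lambda(N_n,\theta_n)\le\Lambda(\theta)$.
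\end{lemma}

\begin{proof}
Choose corresponding axes $\bb_n\to\bb$. We have $A_\be\Pi_\be=\Pi_\be A_\be=\Pi_\be$. By \eqref{eq:visc2} and Proposition~\ref{prop:angle} with $\eta_n=N_n^{-1/2}$, it follows that $\|A_\ba A_{\bb_n}-\Pi_\ba\Pi_{\bb_n}\|\to0$. By \eqref{eq:rK} and \eqref{eq:Bern}, $\Pi_\ba\Pi_{\bb_n}$ converges in norm to the compact operator $\Pi_\ba\Pi_\bb$ on $\cH$. The spectrum of the latter consists of $0$ and the numbers $P_\ell(\cos\theta)^2$ with $\ell\geq1$, the largest being $r_0^2$.

Take $r\in(0,r_0^2)$ outside this spectrum, and consider the boundary of the rectangle $\{r<\operatorname{Re}\zeta<2,\ |\operatorname{Im}\zeta|<1\}$. For large $n$, this contour lies in the resolvent set of $M=A_\ba A_{\bb_n}=\EE S^0_2$, and the associated Riesz projection is non-zero.

Suppose that $e^{-2\bar\lambda}<r$. For smooth $\varphi,\psi$, the series $\sum_j\zeta^{-j-1}\langle M^j\varphi,\psi\rangle$ is then holomorphic near the closed rectangle. It equals $\langle(\zeta-M)^{-1}\varphi,\psi\rangle$ for $|\zeta|>1$, hence along the whole contour by analytic continuation. Cauchy's theorem makes the Riesz projection vanish, a contradiction. So $\bar\lambda\le-\frac12\log r$ for large $n$, and we let $r\uparrow r_0^2$.
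\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:degree}(i)]
Let $z=\ba\cdot\x$. A function $\varphi$ of $z$ satisfies $A_\ba\varphi=\varphi$ and
\[
\langle(I-A_\bb)\varphi,\varphi\rangle=\tfrac12\EE\|U^\bb_\omega\varphi-\varphi\|^2\le N^2\|X_\bb\varphi\|^2 .
\]
For $\varphi=z$ we have $|U_t^\bb\varphi-\varphi|\le2\theta$ and $|X_\bb\varphi|\le C\theta$, so this quantity is at most $C\theta^2\min\{1,N^2\}$. When $d=2$, we also use $\varphi=\arctan(z/\theta)$. It is mean-free, its norm is bounded below, and
\[
|X_\bb\varphi|\le\frac{\theta}{\theta^2+z^2}\,(|z|+\theta)\,\theta,\qquad\text{so that}\qquad\|X_\bb\varphi\|^2\le C\theta^3 .
\]
By Lemma~\ref{lem:test} and \eqref{eq:mean}, there is $\gamma_0>0$ such that $\lambda^0_{s,q}\le C\gamma$ whenever $\gamma\le\gamma_0$.

If $\gamma\ge\gamma_0$, then $\theta$ stays in a compact set of angles satisfying (T), and it suffices to bound $\lambda^0_{s,q}$ by a constant. Lemma~\ref{lem:eig} and \eqref{eq:mean} do so for $N$ larger than some $N_1$. For $N\le N_1$, the inequality $\|\varphi\|^2\le\|S^0_t\varphi\|_{H^{-s}}\|S^0_t\varphi\|_{H^s}$ and \eqref{eq:Hs} give $\lambda_{s,q}^0\le C_sN_1$.

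It remains to show that $\limsup_{N\to\infty}\lambda^0_{s,q}\le\Lambda(\theta)$. For $q\ge1$, this follows from Lemma~\ref{lem:eig} and \eqref{eq:mean}. For $q<1$, choose $\vartheta\in(0,1)$ with $\vartheta/q+(1-\vartheta)/2=1$. H\"older's inequality gives
\[
\vartheta\lambda^0_{s,q}+(1-\vartheta)\lambda^0_{s,2}\le\bar\lambda .
\]
We conclude from Lemma~\ref{lem:eig} and the bound $\liminf_{N\to\infty}\lambda^0_{s,2}\ge\Lambda(\theta)$ of Section~\ref{sec:lower}.
\end{proof}

\subsection{Tangent stagnation circles}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(ii)]
Let $\x_0$ violate (T). Both fields vanish at $\x_0$, with linearizations $v\mapsto\Omega'(\be\cdot\x_0)(\be\cdot v)\,\be\times\x_0$. These annihilate $\bc$ and take values in $\R\bc$. Choose local coordinates $(y_1,y_2)$ centred at $\x_0$, with the first axis along $\bc$. Every trajectory near $\x_0$ satisfies
\[
|\dot y_1|\le C(|y_2|+|y|^2),\qquad|\dot y_2|\le C|y|^2,
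\]
with $C$ depending on $N$ but not on the amplitudes. Fix a large $t$ and let $R=|y_1|+t|y_2|$. As long as $R\le t^{-2}$, we have $\dot R\le C(R/t+tR^2)\le2CR/t$. By Gr\"onwall's inequality, the ball of radius $ct^{-3}$ about $\x_0$ stays in $\{|y|\le t^{-2}\}$ up to time $t$.

Let $\varphi\ge0$ be a bump function of integral one in this ball, with $\|\varphi-1\|_{H^s}\le Ct^{3(1+s)}$. Let $\psi$ be a fixed smooth mean-free function equal to one near $\x_0$. Then $\langle S^0_t(\varphi-1),\psi\rangle=1$, which proves the claim.
\end{proof}

\appendix

\section{Individual Brownian paths}\label{app}

The restriction to large amplitudes can also be removed from the pathwise decay of correlations.

\begin{proposition}\label{prop:path}
Assume \textup{(T)}, and let $N,s,q>0$. There are $\kappa_0,\lambda>0$ and random variables $\mathrm C_{\omega,\bB,\kappa}$, bounded in $L^q$ uniformly in $\kappa\in[0,\kappa_0]$, such that for each such $\kappa$, almost surely,
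\[
\Big|\int_\Sph\varphi\,(\psi\circ\phi^\kappa_t)\dd\x\Big|\le\mathrm C_{\omega,\bB,\kappa}\,e^{-\lambda t}\|\varphi\|_{H^s}\|\psi\|_{H^s}
\]
for all $t\ge0$ and all mean-free $\varphi,\psi\in H^s$.
\end{proposition}

\begin{proof}
Let $\cL_t\varphi$ be the density of the image of $\varphi\dd\x$ under $\phi_t^\kappa$. The operator $\cL_t$ preserves $\cH$, and $\cL_n$ is a product of independent one-step operators $\cL$. As $\kappa\to0$, the flow over a unit time interval and its inverse converge to the inviscid ones in every $C^m$ norm, uniformly in time and with all moments \cite{Ku}. Hence $\|\cL^*\cL-I\|\to0$ in every $L^p(\PP)$. For a step with axis $\be$ and amplitude $\omega$, and for $Q\in\cA$, we also have $\|\cL^*Q\cL-U^\be_\omega QU^\be_{-\omega}\|\to0$ in probability.

Let $\tilde A_\be=\EE[\cL^{\otimes2}]$ on $\cH^{\otimes2}$. We claim that $\limsup_{\kappa\to0}\|\tilde A_\ba\tilde A_\bb\|<1$. Otherwise there are $\kappa_n\to0$ and unit vectors $F_n$ such that $F_n'=\tilde A_\bb F_n$ and $F_n''=\tilde A_\ba F'_n$ have norms tending to one. Let $\tau,\tau',\tau''$ be limit functionals of the three sequences. For the step with axis $\bb$,
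\[
\EE\|\cL^{\otimes2}F_n-F_n'\|^2=\EE\|\cL^{\otimes2}F_n\|^2-\|F'_n\|^2\to0 .
\]
So $\tau'(Q)=\tau(U^\bb_\omega QU^\bb_{-\omega})$ for almost every $\omega\in[-N,N]$, and then for all such $\omega$ by continuity. Thus $\tau'=\tau$ is $X_\bb$-invariant. The same reasoning shows that $\tau''=\tau'$ is $X_\ba$-invariant. This contradicts Lemma~\ref{lem:rigid}.

By the claim and \eqref{eq:HS}, $\EE\|\cL_n\|_{(2)}^2\le Ce^{-cn}$ for small $\kappa$. With $\alpha=\min\{1,s/2,1/q\}$, interpolation gives
\[
\|\cL_n\|_{(s)}\le\|\cL_n\|_{(2)}^\alpha\|\cL_n\|^{1-\alpha}.
\]
For each $p$, we have $\EE\|\cL_n\|^p\le(1+o(1))^n$ as $\kappa\to0$. The Cauchy--Schwarz inequality gives $\EE\|\cL_n\|_{(s)}^q\le Ce^{-c'n}$ for $\kappa\le\kappa_0$. The partial steps from $n$ to $t\in[n,n+1]$ are independent of $\cL_n$, and the supremum of their $H^{-s}$ operator norms has uniformly bounded moments. Summing over $n$ as in \eqref{eq:criterion} completes the proof.
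\end{proof}

\begin{remark}
In \cite[Theorem 1.1]{DN} the pathwise bound is stated with a prefactor independent of $\bB$. For $\kappa>0$ one must either average over $\bB$, as in \eqref{eq:main}, or let the prefactor depend on $\bB$, as in Proposition~\ref{prop:path}. Indeed, the noise fields in \eqref{eq:SDE} generate a group containing all rotations, and the average of $u^\be$ over rotations is zero. By the Lie--Trotter formula and the support theorem \cite{Ku}, for each $t$ the map $\phi^\kappa_t$ is arbitrarily close to the identity with positive probability.
\end{remark}

\end{document}
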